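\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\titleformat*{\section}{\large\bfseries\boldmath}
\titleformat*{\subsection}{\normalsize\bfseries\boldmath}
\titleformat*{\paragraph}{\normalsize\bfseries\boldmath}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\allowdisplaybreaks
\usepackage{xcolor}
\usepackage[authoryear,round]{natbib}
\definecolor{darkblue}{rgb}{0,0,0.55}
\usepackage[colorlinks=true,allcolors=darkblue]{hyperref}

\newtheoremstyle{smallcaps}{}{}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{smallcaps}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\epsilon}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\pihat}{\hat\pi}
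\newcommand{\dd}{\,\mathrm{d}}

\title{\boldmath\textbf{Assortment Optimization under the Mallows Model:\\
An Optimal Approximation Scheme\\ and Matching Lower Bounds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Segev (2026) recently showed that Mallows choice probabilities are generated by independent utilities, and deduced an $n^{\tilde O(1/\eps^2)}$-time approximation scheme for assortment optimization under this model. It has remained unknown whether the problem is NP-hard, whether the exponent of $n$ must grow with the accuracy, and whether a mixture of two Mallows segments admits a polynomial-time approximation scheme.

\medskip\noindent We answer these questions and determine the optimal dependence on the accuracy for a single segment. We compute a $(1-\eps)$-approximate assortment in $n^{O(1)}\cdot(1/\eps)^{O(\log(1/\eps))}$ time, for arbitrary prices, concentration parameters and modal rankings, and even under a budget constraint. Conversely, we prove that the unconstrained problem is NP-hard and that, under the Exponential Time Hypothesis, the exponent $O(\log(1/\eps))$ cannot be replaced by $o(\log(1/\eps))$. In particular, under this hypothesis there is no fully polynomial-time approximation scheme. Finally, for mixtures of $K$ arbitrary Mallows segments, we give an approximation scheme that runs in $n^{O(K)}\cdot 2^{\tilde O(K/\eps)}$ time.
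\end{abstract}

\thispagestyle{empty}
\newpage
\thispagestyle{empty}
\tableofcontents
\newpage
\setcounter{page}{1}

\section{Introduction}\label{sec:intro}

The distribution of \citet{mallows1957} describes a population that agrees, up to noise, on a single ranking. It is specified by that ranking and by one number measuring the strength of the agreement. This economy has made it a standard model for preference data, and mixtures of Mallows distributions are a standard way of describing populations with several distinct tastes.

\paragraph{Discrete choice and assortment optimization.} A distribution over rankings is also a model of demand, since a customer who faces a set of products can be assumed to buy the one she ranks highest. The seller must then decide which set to offer. \citet{desir2016,desir2021} were the first to study this decision under the Mallows model. Their work was followed by increasingly general approximation schemes, but by no lower bound for any fixed number of segments. The purpose of this paper is to find out how well the problem can actually be solved.

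\paragraph{Outline.} Section~\ref{sec:model} defines the problem. Section~\ref{sec:prior} surveys what is known and lists the questions that we address. Section~\ref{sec:results} states our results and explains the ideas behind them.

\subsection{The Mallows model and assortment optimization}\label{sec:model}

\paragraph{Rankings and choice probabilities.} Let $\UU=[n]$ be a set of products, let $0$ be the no-purchase option, and put $\UU^+=\UU\cup\{0\}$ and $N=n+1$. A ranking is a bijection $\UU^+\to[N]$, in which small positions are preferred. Given a modal ranking $\omega$ and a concentration parameter $\theta\ge0$, set $q=e^{-\theta}$. The Mallows distribution gives each ranking a probability proportional to $q^{d}$, where $d$ is the number of pairs on which this ranking disagrees with $\omega$. For $i\in A\subseteq\UU^+$, we write $\pihat(i,A)$ for the probability that $i$ is the best-ranked member of $A$. We write $j\prec i$ when $\omega(j)<\omega(i)$.

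\paragraph{The assortment optimization problem.} Product $i$ has a price $r_i\ge0$, and $r_0=0$. We wish to find an assortment $S\subseteq\UU$ that maximizes the expected revenue
\[
R(S)~=~\sum_{i\in S}r_i\cdot\pihat(i,S\cup\{0\}),
\]
and we denote the maximum by $\opt$. In the \emph{budgeted} version, products also have nonnegative costs, and the total cost of $S$ may not exceed a given budget. This version includes cardinality constraints as well as the unconstrained problem. In a \emph{mixture of $K$ segments}, the objective is a given convex combination of $K$ revenue functions, each with its own $\omega$ and $\theta$. All input numbers are rational.

\paragraph{Model of computation.} Our upper bounds count arithmetic operations, including evaluations of $\exp$, $\ln$ and the floor function. The algorithms handle nonnegative quantities that are only needed up to a small relative error, so floating-point numbers with polynomially many bits suffice. The same bounds therefore hold on a Turing machine, with the input length in place of $n$. Our lower bounds are for Turing machines. The Exponential Time Hypothesis (ETH) asserts that, for some $c>0$, 3-SAT on $v$ variables cannot be decided in $O(2^{cv})$ time.

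\subsection{Known results and open questions}\label{sec:prior}

\paragraph{Hardness results.} Mixtures with an unbounded number of segments inherit the strong inapproximability of general ranking-based choice \citep{aouad2018,rieger2024}. Assortment optimization with arbitrary independent utilities is NP-hard as well \citep{bowers2025}. Neither result applies to a fixed number of Mallows segments. As noted by \citet[Sec.~1.2]{segev2026}, no intractability result was known in that setting.

\paragraph{Early approximation schemes.} \citet{desir2016} showed that $R(S)$ can be evaluated in polynomial time. \citet{desir2021} gave three schemes for mixtures. One requires the no-purchase option to be last in each modal ranking, and the running times of the others depend on the ratio between the extreme prices. For one segment, \citet{rieger2024} removed all such restrictions, at the price of an $n^{O_\eps(\log n)}$ running time.

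\paragraph{The polynomial-time approximation scheme.} To the best of our knowledge, the strongest result to date is that of \citet{segev2026}. He proved that a single family of independent utilities reproduces the Mallows choice probabilities of all offered sets. After discretizing these utilities, he applied the general scheme of \citet{bowers2025} and obtained a running time of $n^{\tilde O(1/\eps^2)}$ for the unconstrained single-segment problem.

\paragraph{Main open questions.} These developments leave three questions.
\begin{itemize}
\item \emph{Is approximation necessary?} Nothing known excludes an exact polynomial-time algorithm for one segment, or for any fixed number of segments.
\item \emph{What is the right dependence on $\eps$?} Can the accuracy be removed from the exponent of $n$? If so, is there a fully polynomial-time approximation scheme (FPTAS)?
\item \emph{Can mixtures be handled?} \citet[Sec.~6]{segev2026} asks for an $n^{f(K,1/\eps)}$-time scheme for $K$ unrestricted segments, and points out that even $K=2$ is open.
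\end{itemize}

\subsection{Main results and technical highlights}\label{sec:results}

We answer all three questions. Our main algorithm is polynomial in $n$, with an absolute exponent, and quasi-polynomial in $1/\eps$.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,\frac12)$, budgeted assortment optimization under the Mallows model can be approximated within a factor of $1-\eps$ by a deterministic algorithm running in $n^{O(1)}\cdot(1/\eps)^{O(\log(1/\eps))}$ time.
\end{theorem}

The next two results show that this is the right answer. Both hold for a single segment, without constraints, and with the no-purchase option last in the modal ranking.

\begin{theorem}\label{thm:np}
Assortment optimization under the Mallows model is NP-hard.
\end{theorem}

\begin{theorem}\label{thm:eth}
Unless ETH fails, assortment optimization under the Mallows model has no $(1-\eps)$-approximation running in $|I|^{O(1)}\cdot(1/\eps)^{o(\log(1/\eps))}$ time, where $|I|$ is the input length. In particular, it has no FPTAS.
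\end{theorem}

For mixtures, we obtain a scheme in which the exponent of $n$ does not depend on $\eps$.

\begin{theorem}\label{thm:mix}
For every $\eps\in(0,\frac12)$, budgeted assortment optimization under a mixture of $K$ Mallows segments can be approximated within a factor of $1-\eps$ by a deterministic algorithm running in $n^{O(K)}\cdot2^{O((K/\eps)\log^3(K/\eps))}$ time.
\end{theorem}

\paragraph{The upper bounds.} We start from Segev's representation, but do not discretize it. Section~\ref{sec:integral} turns it into a formula that expresses revenue as the integral of a rational function. On the relevant part of the domain, this function is built from three polynomials whose coefficients are nonnegative and decay geometrically. An assortment is therefore summarized by $O(\log(1/\eps))$ coefficients, each needed to about $\log(1/\eps)$ bits. Sections~\ref{sec:alg} and~\ref{sec:algproofs} compute one representative for each summary.

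Keeping one solution per rounded summary is a classical technique \citep{ibarra1975,py2000}, as is merging partial solutions along a balanced tree (see, e.g., \citealp{chan2018}). Related dynamic programs were used for assortment problems by \citet{dgz2022} and \citet{bowers2025}. The role of logarithmically many symmetric functions is reminiscent of the covers for sums of indicators of \citet{dp2015}.

\paragraph{The lower bounds.} Sections~\ref{sec:lower} and~\ref{sec:lowerproofs} show that all $\Theta(\log^2(1/\eps))$ bits of the summary matter. We first choose prices under which the revenue of an assortment measures how closely its polynomial matches a prescribed target. Matching a single coefficient is already NP-hard, when $q$ approximates a suitable algebraic number. Matching $M$ coefficients encodes a question about the values of an integer-valued polynomial $P$ at $0,\ldots,M$. The congruences $P(i+p)\equiv P(i)\pmod p$ then serve as wires, which together carry $\Omega(M^2)$ bits. Subset problems with prescribed power sums are known to be hard over finite fields, in connection with Reed--Solomon decoding \citep{ggg2018,wanzhang2026}. We do not use these results, since our numbers are real, approximate, and confined to one geometric progression.

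\section{An Integral Formula for Mallows Choices}\label{sec:integral}

This section develops the description of choice probabilities on which both our algorithms and our reductions rely. Its starting point is the following result.

\begin{theorem}[\citealp{segev2026}, Theorem~3.1]\label{thm:segev}
Let $0<q<1$, and let $\{X_j\}_{j\in\UU^+}$ be independent integer-valued scores with $\Pr[X_j\le k]=1/(1+q^{k+\omega(j)})$. For every $i\in A\subseteq\UU^+$, the probability that $i$ has the highest score in $A$, with ties going to the smaller modal position, equals $\pihat(i,A)$.
\end{theorem}

\subsection{From scores to an integral}

Give alternative $j$ the \emph{weight} $w_j=q^{\omega(j)}$. Let $\kappa=(1-q)/\theta$, with $\kappa=1$ when $\theta=0$. For $i\in A$, define
\begin{equation}\label{eq:f}
f_{i,A}(t)~=~w_i\cdot\prod_{j\in A:\,j\preceq i}\frac1{1+tw_j}\cdot\prod_{j\in A:\,j\succeq i}\frac1{1+qtw_j}.
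\end{equation}
Note that $i$ appears in both products.

\begin{lemma}\label{lem:integral}
$\pihat(i,A)=\kappa\int_0^\infty f_{i,A}(t)\dd t$. This remains true if all weights are multiplied by a common positive number.
\end{lemma}

\begin{proof}
The second statement is a change of variables. When $\theta=0$, the integrand is $(1+t)^{-|A|-1}$, and its integral is $1/|A|$. When $\theta>0$, conditioning on $X_i=k+1$ in Theorem~\ref{thm:segev} gives $\pihat(i,A)=(1-q)\sum_{k\in\bbZ}g(q^k)$, where $g(t)=tf_{i,A}(t)$.

The rational function $g$ vanishes at $0$ and at $\infty$, and its poles are simple and of the form $-q^{-\ell}$. Hence $g(t)=\sum_\ell c_\ell/(1+tq^\ell)$ with $\sum_\ell c_\ell=0$, so $g$ is a finite linear combination of the functions
\[
g_\ell(t)~=~\frac1{1+tq^{\ell+1}}-\frac1{1+tq^\ell}.
\]
Each of these satisfies $\sum_kg_\ell(q^k)=1$, by telescoping, and $\int_0^\infty g_\ell(t)\dd t/t=\theta$. Therefore $\sum_kg(q^k)=\frac1\theta\int_0^\infty f_{i,A}(t)\dd t$.
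\end{proof}

\subsection{A common cutoff for all alternatives}

Prices may differ by arbitrarily large factors, so we need to truncate the integral with a small \emph{relative} error for every alternative. For a set $B$, let $G_B(t)=\sum_{j\in B}\ln(1+tw_j)$. This function is increasing and concave, and $G_B(0)=0$.

\begin{lemma}\label{lem:cutoff}
Let $a$ be the $\prec$-first member of $A$, let $B=A\setminus\{a\}$, and suppose that $G_B(T)\ge\beta\ge4$. Then, for every $i\in A$,
\[
\int_T^\infty f_{i,A}(t)\dd t~\le~23e^{-\beta/2}\int_0^Tf_{i,A}(t)\dd t.
\]
\end{lemma}

\begin{proof}
Let $F=e^{-G_A}$, and rename the members of $A$ as $1\prec\cdots\prec m$. Then
\[
\frac{f_{i,A}(t)}{F(t)}~=~\frac{w_i}{1+qtw_m}\prod_{j=i}^{m-1}\frac{1+tw_{j+1}}{1+qtw_j}
\]
is nonincreasing, because $w_{j+1}\le qw_j$. It therefore suffices to prove the inequality for $F$.

Define $t_0\le T$ by $G_B(t_0)=4$, and let $h(t)=tG_B'(t)=\sum_{j\in B}\frac{tw_j}{1+tw_j}$. We claim that for $t\ge t_0$,
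\begin{equation}\label{eq:h}
h(t)~\ge~\frac23\qquad\text{and}\qquad\frac1{1+tw_a}~\le~\frac{h(t)}2.
\end{equation}
If $tw_j\ge2$ for some $j\in B$, then $h(t)\ge\frac23$ and $1/(1+tw_a)\le\frac13$. Otherwise, the inequality $\ln(1+y)\le2y/(1+y)$, valid on $[0,2]$, gives $h(t)\ge G_B(t)/2\ge2$. This proves~\eqref{eq:h}.

The derivative of $\ln(tF(t))$ is $\frac1t\big(\frac1{1+tw_a}-h(t)\big)$, which is at most $-G_B'(t)/2$ by~\eqref{eq:h}. Thus $tF(t)\le t_0F(t_0)e^{2-G_B(t)/2}$ for $t\ge t_0$. Since $1/t\le\frac32G_B'(t)$ in this range,
\[
\int_T^\infty F(t)\dd t~\le~\frac32\,t_0F(t_0)\int_T^\infty e^{2-G_B(t)/2}G_B'(t)\dd t~\le~3e^{2-\beta/2}\,t_0F(t_0).
\]
Finally, $t_0F(t_0)\le\int_0^TF(t)\dd t$ because $F$ is decreasing, and $3e^2<23$.
\end{proof}

\section{Approximation Schemes: Technical Overview}\label{sec:alg}

We now prove Theorems~\ref{thm:main} and~\ref{thm:mix}, deferring two estimates to Section~\ref{sec:algproofs}. It suffices to lose a factor of $1-O(\eps)$, for $\eps\le\frac1{10}$. Throughout, we use the parameters
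\[
\beta~=~2\ln(23/\eps)\qquad\text{and}\qquad\tau~=~\eps e^{-4\beta}/N.
\]
Fix an optimal assortment $S^*$, and let $A^*=S^*\cup\{0\}$. We may assume that $S^*\neq\emptyset$, since otherwise $\opt=0$.

\subsection{Milestone I: Guessing a frame}\label{sec:frame}

\paragraph{The guesses.} A \emph{frame} consists of the following three objects.
\begin{enumerate}
\item The \emph{leader} $a$, which is the $\prec$-first member of $A^*$. Let $B^*=A^*\setminus\{a\}$.
\item A cutoff $T$ with $\beta\le G_{B^*}(T)\le2\beta$. Let $b$ be the $\prec$-first member of $B^*$. Then $G_{B^*}(2^k/w_b)$ is at most $1$ for $k=-\lceil\log_2N\rceil$ and at least $\beta$ for $k=\lceil2\beta\rceil$, and it at most doubles when $k$ grows by one. So we may take $T=2^k/w_b$ with $k$ in this range. \emph{We then multiply all weights by $T$}, which makes the cutoff equal to $1$.
\item The number $v^*=\max_{j\in B^*}r_jw_j$.
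\end{enumerate}
There are $O(N^3(\log N+\beta))$ possibilities, and we try them all. The analysis concerns the correct one. By Lemma~\ref{lem:cutoff},
\begin{equation}\label{eq:trunc}
\kappa\int_0^1\sum_{i\in A^*}r_if_{i,A^*}(t)\dd t~\ge~(1-\eps)\cdot R(S^*).
\end{equation}

\paragraph{Eligible alternatives.} Call $j$ \emph{eligible} if $j\succ a$, $w_j\le e^{2\beta}$ and $r_jw_j\le v^*$. All members of $B^*$ are eligible. For eligible $j$, set
\[
x_j=w_j,\qquad y_j=qw_j,\qquad u_j=r_jw_j/v^*,
\]
with $u_j=0$ if $v^*=0$. We obtain $\hat x_j,\hat y_j,\hat u_j$ from these numbers by replacing every value below $\tau$ with zero.

\subsection{Milestone II: Computing representative families}

Let $E$ be a linearly ordered set of at most $N$ alternatives. A \emph{signature} assigns to every $B\subseteq E$ a vector $\Sigma(B)\in\mathbb R_{\ge0}^D$, computable in time polynomial in $N$ and $D$. Each coordinate $c$ has a \emph{degree} $d_c\ge1$. We write $B\sim_\eta B'$ if
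\[
e^{-\eta d_c}\,\Sigma_c(B)~\le~\Sigma_c(B')~\le~e^{\eta d_c}\,\Sigma_c(B)\qquad\text{for all }c.
\]
The signature is \emph{composable} if, for every $\eta\ge0$, the relations $B_1\sim_\eta B_1'$ and $B_2\sim_\eta B_2'$ imply $B_1\cup B_2\sim_\eta B_1'\cup B_2'$ whenever all of $B_1\cup B_1'$ precedes all of $B_2\cup B_2'$. The next lemma is proved in Appendix~\ref{app:trim}.

\begin{lemma}\label{lem:trim}
Suppose that the nonzero entries of a composable signature lie in $[e^{-\Gamma},e^\Gamma]$, where $\Gamma\ge1$. Let $E_0\subseteq E$ and $\eta\in(0,1)$. In $N^{O(1)}(2\Gamma\log_2N/\eta)^{O(D)}$ time, we can compute a family of supersets of $E_0$ with the following property: for every $B$ with $E_0\subseteq B\subseteq E$, the family contains a set $B'\sim_\eta B$ whose cost is at most that of $B$.
\end{lemma}

\subsection{Final algorithm and approximation guarantee}

\paragraph{Three polynomials.} For a set $B$ of eligible alternatives, let
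\[
X_B(t)=\prod_{j\in B}(1+tx_j),\qquad Y_B(t)=\prod_{j\in B}(1+ty_j),
\]
\[
Q_B(t)=\sum_{i\in B}u_i\prod_{j\in B:\,j\prec i}(1+ty_j)\prod_{j\in B:\,j\succ i}(1+tx_j).
\]
For $A=\{a\}\cup B$, definition~\eqref{eq:f} gives
\begin{equation}\label{eq:rational}
\sum_{i\in A}r_if_{i,A}(t)~=~\frac1{(1+tw_a)Y_B(t)}\left(\frac{r_aw_a}{1+qtw_a}+\frac{v^*Q_B(t)}{X_B(t)}\right).
\end{equation}
Define $\hat X_B,\hat Y_B,\hat Q_B$ in the same way from $\hat x,\hat y,\hat u$. If $B_1$ precedes $B_2$, then
\begin{equation}\label{eq:compose}
\hat X_{B_1\cup B_2}=\hat X_{B_1}\hat X_{B_2},\qquad\hat Y_{B_1\cup B_2}=\hat Y_{B_1}\hat Y_{B_2},\qquad\hat Q_{B_1\cup B_2}=\hat Q_{B_1}\hat X_{B_2}+\hat Y_{B_1}\hat Q_{B_2}.
\end{equation}

\paragraph{The signature.} Let $d=\lceil\log_2(e^{6\beta}/\eps)\rceil=O(\log(1/\eps))$. The signature of $B$ consists of:
\begin{itemize}
\item for $1\le\ell\le d$, the coefficients of $t^\ell$ in $\hat X_B$ and in $\hat Y_B$, each with degree $\ell$;
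\item for $0\le\ell\le d$, the coefficient of $t^\ell$ in $\hat Q_B$, with degree $\ell+1$;
\item the number $\ln\hat X_B(1)$, with degree $1$.
\end{itemize}
The constant terms of $\hat X_B$ and $\hat Y_B$ equal $1$. So, by~\eqref{eq:compose}, each coordinate of a union is a sum of products of coordinates of its two parts, and the degrees in each product add up to the degree of that coordinate. Hence the signature is composable. Its nonzero entries lie between $\tau^{d+1}$ and $(Ne^{2\beta})^{d+1}$. Section~\ref{sec:sigproof} shows that it captures everything we need.

\begin{lemma}\label{lem:sig}
Let $\eta=\eps/(d+1)$ and $B'\sim_\eta B^*$. Then, for all $t\in[0,1]$,
\[
X_{B'}(t)\le e^{3\eps}X_{B^*}(t),\qquad Y_{B'}(t)\le e^{3\eps}Y_{B^*}(t),\qquad v^*Q_{B'}(t)\ge(1-\eps)^4v^*Q_{B^*}(t).
\]
\end{lemma}

\paragraph{Proof of Theorem~\ref{thm:main}.} For each frame, apply Lemma~\ref{lem:trim} to the eligible alternatives, with $E_0=\{0\}\setminus\{a\}$ and $\eta=\eps/(d+1)$. A frame is discarded if $E_0$ is not eligible. Each resulting set $B$ defines the assortment $(\{a\}\cup B)\setminus\{0\}$. We evaluate those that respect the budget, together with the empty assortment, and return the best.

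For the correct frame, some $B'\sim_\eta B^*$ defines a feasible assortment. By Lemmas~\ref{lem:integral} and~\ref{lem:sig} and by~\eqref{eq:trunc} and~\eqref{eq:rational}, its revenue is at least $e^{-6\eps}(1-\eps)^5\opt\ge(1-11\eps)\opt$. Since $D=O(d)$ and $\Gamma=O(d\log(N/\eps))$, the running time is $N^{O(1)}((\log N)/\eps)^{O(\log(1/\eps))}$. This is $N^{O(1)}2^{O(\log^2(1/\eps))}$, because $\log\log N\cdot\log(1/\eps)\le(\log\log N)^2+\log^2(1/\eps)$. \qed

\subsection{Extension to mixtures}\label{sec:mix}

The polynomial $Q_B$ depends on the modal order, and different segments have different orders. For mixtures we therefore use a longer signature, which is additive and so composable in any order.

\paragraph{Weight classes.} Guess a frame for every segment. Let $E$ consist of the alternatives that, in every segment, are either the leader or eligible. Let $E_0$ consist of $0$ and all leaders, and discard the guess unless $E_0\subseteq E$. Put $\delta=\eps/\beta$, and note that $\tau\le\delta^2$.

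In each segment, partition $E\setminus\{a\}$ into $O(\beta/\delta)$ \emph{classes}. Class $0$ holds the alternatives with $w_j<\delta^2$, and class $c\ge1$ holds those with $\delta^2e^{(c-1)\delta}\le w_j<\delta^2e^{c\delta}$. For each segment and each of its classes $C$, the signature of $A\subseteq E$ lists the two sums $\sum_{j\in A\cap C}\hat x_j$ and $\sum_{j\in A\cap C}\hat u_j$, both with degree $1$. The next lemma is proved in Section~\ref{sec:mixproof}.

\begin{lemma}\label{lem:mix}
If $E_0\subseteq A'\subseteq E$ and $A'\sim_\delta A^*$, then in every segment and for all $t\in[0,1]$,
\[
\sum_{i\in A'}r_if_{i,A'}(t)~\ge~(1-O(\eps))\sum_{i\in A^*}r_if_{i,A^*}(t).
\]
\end{lemma}

\paragraph{Proof of Theorem~\ref{thm:mix}.} Apply Lemma~\ref{lem:trim} with $\eta=\delta$ to every $K$-tuple of frames, and return the best feasible assortment found. Inequality~\eqref{eq:trunc} holds in each segment, since its proof did not use optimality. By Lemma~\ref{lem:mix}, some feasible candidate retains a $1-O(\eps)$ fraction of the revenue of $S^*$ in every segment. Here $D=O(K\beta^2/\eps)$ and $\Gamma=O(\log(N/\eps))$. Using $(\ln N)^k\le k!\,N$, the running time is $N^{O(K)}(D/\eps)^{O(D)}$, as claimed. \qed

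\section{Revenue Bounds for Signatures}\label{sec:algproofs}

\subsection{One segment: Proof of Lemma~\ref{lem:sig}}\label{sec:sigproof}

We use two simple facts. First, $1+2w\le(1+w)^2$ for $w\ge0$. Second, if a polynomial $P$ has nonnegative coefficients, then its terms of degree above $d$ contribute at most $2^{-d}P(2)$ on $[0,1]$.

\paragraph{The denominators.} The last coordinate of the signature gives $\ln\hat X_{B'}(1)\le e^\eta\cdot2\beta\le3\beta$. Hence $\hat Y_{B'}(2)\le\hat X_{B'}(2)\le e^{6\beta}$, and the terms of degree above $d$ in either polynomial contribute at most $\eps$. Each remaining coefficient is at most $e^\eps$ times its counterpart for $B^*$. Restoring the entries below $\tau$ multiplies the polynomial by at most $e^{N\tau}\le e^\eps$. As $X_{B^*}\ge1$, we get
\[
X_{B'}(t)~\le~e^\eps\big(e^\eps X_{B^*}(t)+\eps\big)~\le~e^{3\eps}X_{B^*}(t).
\]
The same argument applies to $Y$.

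\paragraph{The numerator.} We may assume that $v^*>0$. Then some $i\in B^*$ has $u_i=1$, so $Q_{B^*}(t)\ge1$. We pass from $Q_{B^*}$ to $Q_{B'}$ in four steps, each of which retains at least a $1-\eps$ fraction.
\begin{enumerate}
\item Replacing $u$ by $\hat u$ loses at most $N\tau X_{B^*}(1)\le\eps\le\eps Q_{B^*}(t)$.
\item Replacing $x,y$ by $\hat x,\hat y$ multiplies each summand by at least $e^{-N\tau}$.
\item We have $\hat Q_{B^*}(2)\le\hat Q_{B^*}(0)X_{B^*}(2)\le e^{4\beta}\hat Q_{B^*}(0)$. So deleting the terms of degree above $d$ loses at most $\eps\hat Q_{B^*}(0)\le\eps\hat Q_{B^*}(t)$.
\item Each remaining coefficient, multiplied by $e^{-\eps}$, is at most the corresponding coefficient of $\hat Q_{B'}$, and hence of $Q_{B'}$. \qed
\end{enumerate}

\subsection{Several segments: Proof of Lemma~\ref{lem:mix}}\label{sec:mixproof}

Fix a segment and $t\in[0,1]$, and let $B'=A'\setminus\{a\}$. Write $g_{i,A}=w_i/f_{i,A}(t)$ for the denominator in~\eqref{eq:f}. We first show that
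\begin{equation}\label{eq:classes}
g_{i',A'}~\le~e^{O(\eps)}g_{i,A^*}
\end{equation}
whenever $i'\in B'$ and $i\in B^*$ lie in the same class, and also when $i'=i=a$.

\paragraph{Case 1: $\theta>\delta$.} Each class $c\ge1$ contains at most one alternative $j$, and $\hat x_j>0$. Thus $A'$ and $A^*$ coincide outside class $0$. Class $0$ follows all other members of $E$ in the modal order, and its total weight is at most $\delta^2/(1-q)\le2\delta$. So the two sides of~\eqref{eq:classes} have identical factors outside class $0$, while the factors from class $0$ have a product in $[1,e^{4\delta}]$.

\paragraph{Case 2: $\theta\le\delta$.} Within each class, $\ln(1+tw_j)/w_j$ varies by a factor of at most $e^\delta$. Since $G_{B^*}(1)\le2\beta$ and $\beta\delta=\eps$, it follows that
\[
G_{B'}(t)~\le~N\tau+e^{2\delta}G_{B^*}(t)~\le~G_{B^*}(t)+O(\eps).
\]
Applied at $qt$, this bound settles $i=a$, because $g_{a,\{a\}\cup B}=(1+tw_a)(1+qtw_a)e^{G_B(qt)}$. For the other alternatives,
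\[
g_{i',A'}\le(1+tw_a)(1+tw_{i'})e^{G_{B'}(t)}\qquad\text{and}\qquad g_{i,A^*}\ge(1+tw_a)(1+qtw_i)e^{G_{B^*}(qt)}.
\]
Now $1+tw_{i'}\le e^{2\delta}(1+qtw_i)$, and concavity gives $G_{B^*}(qt)\ge qG_{B^*}(t)\ge G_{B^*}(t)-2\eps$. This proves~\eqref{eq:classes}.

\paragraph{Summing over classes.} The leader's term is handled by~\eqref{eq:classes}. The other terms sum to $v^*\sum_{i\in B^*}u_i/g_{i,A^*}$, and we may assume that $v^*>0$. For $i\in B^*$, we have $1\le g_{i,A^*}/(1+tw_a)\le e^{4\beta}$, and one such $i$ has $u_i=1$. So replacing $u$ by $\hat u$ loses at most an $N\tau e^{4\beta}=\eps$ fraction of this sum. Finally, each class $C$ satisfies $\sum_{i'\in B'\cap C}u_{i'}\ge e^{-\delta}\sum_{i\in B^*\cap C}\hat u_i$. Together with~\eqref{eq:classes}, this proves the lemma. \qed

\section{Lower Bounds: Technical Overview}\label{sec:lower}

Both lower bounds pass through the same intermediate problem, which Section~\ref{sec:matching} introduces. Section~\ref{sec:np} proves Theorem~\ref{thm:np}. Section~\ref{sec:eth} derives Theorem~\ref{thm:eth} from a chain of reductions, whose main steps are proved in Section~\ref{sec:lowerproofs}.

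\subsection{Revenue as a distance from a target}\label{sec:matching}

A \emph{matching instance} consists of a set $J\subseteq[U]$ of integers, rational targets $b_1,\ldots,b_m\in(0,1]$, an integer $s\ge1$, and positive rationals $\theta\le1/(2s+2)$ and $\gamma\le1/s$. With $q=e^{-\theta}$, each $S\subseteq J$ defines the function
\[
H_S(t)~=~\sum_{j\in S}\ln(1+tq^j)-\sum_{i=1}^m\ln(1+tb_i).
\]
We call the instance
\begin{itemize}
\item \emph{positive} if some $S\subseteq J$ satisfies $|H_S(t)|\le\gamma t(1+t)^s$ for all $t\ge0$;
\item \emph{negative} if every $S\subseteq J$ satisfies $\int_0^1\min\{H_S(t)^2,1\}\dd t\ge2^{m+4s+12}\gamma^2$.
\end{itemize}
The following lemma, proved in Section~\ref{sec:embedproof}, shows that assortment optimization distinguishes these two cases.

\begin{lemma}\label{lem:embed}
From a matching instance, we can construct an unconstrained single-segment Mallows instance, with prices in $[0,1]$ and the no-purchase option last, and rationals $\rho$ and $\eps$, such that $\opt\ge\rho+\eps$ in the positive case and $\opt\le\rho-\eps$ in the negative case. Here
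\[
n~=~O\big(U+\theta^{-1}\ln(2U/\gamma)\big)\qquad\text{and}\qquad\eps~=~\Omega\big(e^{-\theta U}\gamma^{10}/U^{8}\big).
\]
The construction takes time polynomial in $n$ and in the length of the matching instance.
\end{lemma}

\subsection{NP-hardness: Proof of Theorem~\ref{thm:np}}\label{sec:np}

We reduce from Exact Cover \citep{karp1972}: given nonempty sets $E_1,\ldots,E_v\subseteq[u]$, with $v\ge2$, decide whether some of them partition $[u]$. The weights at our disposal are powers of a single number, so we encode the entire instance in this number.

\paragraph{An algebraic number.} Let $o_a=(u+1)(a+2va^2)$ for $a\in[v]$. The differences $o_b-o_a$ with $a\ne b$ are distinct nonzero multiples of $u+1$. Indeed, reducing $(o_b-o_a)/(u+1)$ modulo $2v$ reveals $b-a$, after which $b+a$ is determined. Define
\[
Y(z)~=~\sum_{a=1}^v\sum_{e\in E_a}z^{o_a+e},\qquad d=\deg Y,\qquad y=Y(1),\qquad D=d+10dy.
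\]
Let $\alpha>1$ be the unique positive root of $z^D-Y(z)$. From $y\le\alpha^D\le y\alpha^d$ we get $\frac{\ln2}D\le\ln\alpha\le\frac1{10d}$. Every root $z$ satisfies $|z|^D\le Y(|z|)$, so all conjugates of $\alpha$ have modulus at most $\alpha$.

We use the following theorem of \citet{smyth1971}: if $\alpha\neq0$ is an algebraic integer and $1/\alpha$ is not one of its conjugates, then the product of the conjugates outside the unit circle has modulus at least $1.32$. It applies here because $\alpha$ is the only positive root. Hence the degree of $\alpha$ is at least $10d\ln1.32>2d$.

\paragraph{A subset-sum instance.} Let $\mathcal W=\{o_b-o_a+e:a\ne b,\ e\in E_b\}\subseteq[-d,d]$. These exponents are distinct for distinct triples $(a,b,e)$, and none lies in $[u]$. By the definition of $\alpha$,
\begin{equation}\label{eq:alpha}
\alpha^{D-o_a}~=~\sum_{e\in E_a}\alpha^e+\sum_{b\ne a}\sum_{e\in E_b}\alpha^{o_b-o_a+e}.
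\end{equation}
Put $\mathcal G=\mathcal W\cup\{D-o_a:a\in[v]\}$ and $T=\sum_{g\in[u]\cup\mathcal W}\alpha^g$. For $S\subseteq\mathcal G$, let $\xi(S)=\sum_{g\in S}\alpha^g-T$. Substituting~\eqref{eq:alpha}, we find that $\alpha^d\xi(S)=X(\alpha)$ for an integer polynomial $X$ of degree at most $2d$, with coefficients bounded by $v$. For $e\in[u]$, the coefficient of $z^{d+e}$ is one less than the number of indices $a$ with $D-o_a\in S$ and $e\in E_a$.

If there is an exact cover, select its exponents $D-o_a$, together with those members of $\mathcal W$ that they do not produce in~\eqref{eq:alpha}. This gives $\xi(S)=0$. If there is no exact cover, then $X\neq0$ for every $S$, and the degree bound gives $X(\alpha)\neq0$. The product of $X$ over the conjugates of $\alpha$ is then a nonzero integer. It has at most $D$ factors, each of modulus at most $(2d+1)v\alpha^{2d}\le6dv$. Therefore $|\xi(S)|\ge\zeta:=(6dv)^{-D}$.

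\paragraph{The matching instance.} Let $V=T+\sum_{g\in\mathcal G}\alpha^g$. Choose a polynomially bounded integer $L\ge D$ such that $\lambda=\alpha^{-L}$ is at most $2^{-12}\zeta/V^2$. Let $J=\{L-g:g\in\mathcal G\}$, which we identify with $\mathcal G$, and let $m=s=1$. Choose rationals $\theta$ and $b_1$ of polynomial length, close enough to $\ln\alpha$ and $\lambda T$ that $\theta\le\frac14$ and
\[
|b_1-\lambda T|+\sum_{j\in J}|q^j-\alpha^{-j}|~\le~\lambda^2.
\]
Finally, choose a rational $\gamma\in[\lambda^2V^2,2\lambda^2V^2]$, so that $\gamma\le2^{-11}\lambda\zeta$. Since $|\ln(1+x)-x|\le x^2/2$ for $x\ge0$,
\[
|H_S(t)-\lambda\xi(S)t|~\le~\lambda^2t+\tfrac12\lambda^2V^2t^2~\le~\gamma t(1+t).
\]
So an exact cover makes the instance positive. Without an exact cover, every $S$ has $|H_S(t)|\ge\lambda\zeta t/2$ on $[0,1]$. The integral is then at least $\lambda^2\zeta^2/12\ge2^{17}\gamma^2$, and the instance is negative. As $U$, $1/\theta$ and $\ln(1/\gamma)$ are polynomially bounded, Lemma~\ref{lem:embed} completes a polynomial-time reduction. \qed

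\subsection{The tight bound: Proof of Theorem~\ref{thm:eth}}\label{sec:eth}

\paragraph{Step 1: Filling a matrix.} In the \emph{matrix problem} of order $h$, we are given sets $\mathcal R_1,\ldots,\mathcal R_h,\mathcal C_1,\ldots,\mathcal C_h\subseteq\{0,1\}^h$. We ask for an $h\times h$ binary matrix whose $a$-th row lies in $\mathcal R_a$ and whose $b$-th column lies in $\mathcal C_b$, for all $a$ and $b$. Appendix~\ref{app:matrix} gives the routine proof of the next claim.

\begin{claim}\label{clm:matrix}
Unless ETH fails, the matrix problem cannot be solved in $2^{o(h^2)}$ time.
\end{claim}

\paragraph{Step 2: Fitting a polynomial to lists.} A real polynomial $P$ \emph{fits} the lists $\mathcal L_0,\ldots,\mathcal L_M$ if $P(i)\in\mathcal L_i$ for every $i$. The following reduction, given in Section~\ref{sec:listproof}, uses only $O(h)$ lists of $O(h)$-bit numbers.

\begin{lemma}\label{lem:lists}
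Given a matrix problem of sufficiently large order $h$, we can compute in $2^{O(h)}$ time an integer $M=\Theta(h)$ and lists $\mathcal L_0,\ldots,\mathcal L_M\subseteq\{0,1,\ldots,4^M\}$ with the following properties. If the matrix exists, some polynomial of degree less than $M/8$ fits the lists. Otherwise, no polynomial of degree less than $M/4$ fits them.
\end{lemma}

\paragraph{Step 3: From lists to matching.} Section~\ref{sec:matchproof} converts this gap in degrees into a gap in the size of $H_S$.

\begin{lemma}\label{lem:match}
Given lists $\mathcal L_0,\ldots,\mathcal L_M\subseteq\{0,1,\ldots,4^M\}$, with $M$ sufficiently large, we can compute in $2^{O(M)}$ time a matching instance with $U,1/\theta,1/\gamma\le2^{O(M)}$ and $\theta U=O(1)$. It is positive if some polynomial of degree less than $M/8$ fits the lists, and negative if no polynomial of degree less than $M/4$ does.
\end{lemma}

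\paragraph{Conclusion.} By Lemmas~\ref{lem:lists}, \ref{lem:match} and~\ref{lem:embed}, a matrix problem reduces in $2^{O(h)}$ time to a Mallows instance with $|I|\le2^{O(h)}$ and $1/\eps\le2^{O(h)}$. Since $\opt\le1$, a $(1-\eps)$-approximate assortment earns at least $\rho$ if the matrix exists, and at most $\rho-\eps$ otherwise. A scheme running in $|I|^{O(1)}2^{o(\log^2(1/\eps))}$ time would thus solve the matrix problem in $2^{o(h^2)}$ time, contrary to Claim~\ref{clm:matrix}. \qed

\section{The Three Reductions}\label{sec:lowerproofs}

\subsection{Setting the prices: Proof of Lemma~\ref{lem:embed}}\label{sec:embedproof}

The no-purchase probability is a convex function of $G_S$. We choose prices slightly below $1$, so that the discounts subtract its linearization at the target. What remains is a measure of distance from the target.

\paragraph{The instance.} Let $p=2s+2$, so that $\theta p\le1$. Choose an integer $L\ge2$ such that $\Lambda=q^{1-L-p}$ lies between $C(U/\gamma)^4$ and $3C(U/\gamma)^4$, where $C$ is a large absolute constant. The modal ranking is arranged as follows.
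\begin{itemize}
\item Positions $1$, $2$ and $L+1,\ldots,L+p$ hold \emph{anchors}, of price $1$.
\item For each $j\in J$, position $L+p+j$ holds the \emph{candidate} $j$, whose price $r_j\in[0,1]$ is set below.
\item The last position, $L+p+U+1$, holds the no-purchase option.
\item All other positions hold products of price $0$.
\end{itemize}
The number of products is as claimed. On any fixed ranking, the realized revenue cannot decrease when we add a product of price $1$ or remove one of price $0$. It therefore suffices to consider assortments made of all anchors and a set $S\subseteq J$. We write $R(S)$ for the revenue of this assortment, and $\pi_0(S)$ and $\pi_j(S)$ for its choice probabilities.

\paragraph{Choice probabilities.} Scale the weights so that candidate $j$ has weight $q^j$. The first two anchors then have weights $\Lambda$ and $q\Lambda$, the other anchors have weights in $[1,e]$, and $w_0=q^{U+1}$. Define
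\[
\mu(t)~=~\bigg((1+t\Lambda)(1+qt\Lambda)(1+tw_0)(1+qtw_0)\prod_{\ell=0}^{p-1}(1+tq^{-\ell})\bigg)^{-1},
\]
and let $Z_0=\int\mu$ and $Z_1=\int t\mu$. In this subsection, integrals are over $(0,\infty)$. Restricting to $t\le1/\Lambda$ and using $\Lambda\ge p$ shows that $Z_0=\Omega(1/\Lambda)$. The bound $\mu(t)\le(qt\Lambda)^{-7/4}(1+t)^{-1}$ shows that $Z_1=O(\Lambda^{-7/4})$.

By Lemma~\ref{lem:integral}, we have $\pi_0(S)=\kappa w_0\int\mu e^{-G_S}$. For $j\in S$, the integrand in that lemma is $q^j\mu(t)$ times
\[
(1+tw_0)\prod_{\ell\in S:\,\ell\le j}\frac1{1+tq^\ell}\prod_{\ell\in S:\,\ell\ge j}\frac1{1+tq^{\ell+1}}~\in~[1-(U+1)t,\ 1+t].
\]
Consequently,
\begin{equation}\label{eq:pij}
\left|\frac{\pi_j(S)}{\kappa q^jZ_0}-1\right|~\le~(U+1)\frac{Z_1}{Z_0}.
\end{equation}

\paragraph{Candidate prices.} Let $G^\circ(t)=\sum_i\ln(1+tb_i)$, so that $H_S=G_S-G^\circ$. Set
\[
\ell_j~=~\int\mu(t)e^{-G^\circ(t)}\ln(1+tq^j)\dd t\qquad\text{and}\qquad r_j~=~1-\frac{w_0\ell_j}{q^jZ_0}.
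\]
Since $0\le\ell_j\le q^jZ_1$, we have $r_j\in[0,1]$ when $C$ is large. Now $1-R(S)=\pi_0(S)+\sum_{j\in S}(1-r_j)\pi_j(S)$, and so~\eqref{eq:pij} gives
\[
\left|\frac{1-R(S)}{\kappa w_0}-\int\mu\big(e^{-G_S}+e^{-G^\circ}G_S\big)\right|~\le~U(U+1)\frac{Z_1^2}{Z_0}~=~O(U^2\Lambda^{-5/2})~\le~\frac{\gamma^2}{4\Lambda^2}.
\]
With $\varphi(y)=e^{-y}-1+y$, the integral on the left equals $C_0+\Phi(S)$, where
\[
C_0~=~\int\mu e^{-G^\circ}(1+G^\circ)\qquad\text{and}\qquad\Phi(S)~=~\int\mu e^{-G^\circ}\varphi(H_S).
\]

\paragraph{The gap.} Since $G_S,G^\circ\ge0$, Taylor's theorem for $e^{-y}$ gives $e^{-G^\circ}\varphi(H_S)\le H_S^2/2$. In the positive case, some $S$ therefore has
\[
\Phi(S)~\le~\frac12\int\frac{\gamma^2t^2(1+t)^{2s}}{q\Lambda^2t^2(1+t)^p}\dd t~=~\frac{\gamma^2}{2q\Lambda^2}~\le~\frac{2\gamma^2}{\Lambda^2}.
\]
On the other hand, $\varphi(y)\ge\min\{y^2,1\}/4$ for all real $y$, and $\mu e^{-G^\circ}\ge\Lambda^{-2}4^{-p-2}2^{-m}$ on $[0,1]$. In the negative case, every $S$ therefore has
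\[
\Phi(S)~\ge~\Lambda^{-2}4^{-p-3}2^{-m}\cdot2^{m+4s+12}\gamma^2~=~\frac{4\gamma^2}{\Lambda^2}.
\]
Let $\rho=1-\kappa w_0(C_0+3\gamma^2/\Lambda^2)$ and $\Delta=\kappa w_0\gamma^2/\Lambda^2$. We have shown that $\opt\ge\rho+\frac34\Delta$ in the positive case, and that $\opt\le\rho-\frac34\Delta$ in the negative case. As $\kappa\ge\frac12$, we have $\Delta=\Omega(e^{-\theta U}\gamma^{10}/U^8)$.

\paragraph{Rounding.} Take a rational $\eps\in[\Delta/8,\Delta/4]$. Replace $\rho$ and the candidate prices by rationals within $\eps/2$ of them, keeping the prices in $[0,1]$. This preserves the required gap, and it calls for only polynomially many bits of $Z_0$, $\ell_j$ and $C_0$. After the substitution $t=e^x$, these integrands are analytic in the strip $|\mathrm{Im}\,x|\le\pi/2$, where they are $O(me^{-|\mathrm{Re}\,x|})$. The trapezoidal rule with step $1/k$ then has error $me^{-\Omega(k)}$ \citep[Thm.~5.1]{tw2014}, and $O(k^2)$ nodes suffice for this accuracy. So the construction takes polynomial time. \qed

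\subsection{Routing through primes: Proof of Lemma~\ref{lem:lists}}\label{sec:listproof}

Row $a$ will be checked at the point $2a$, and column $b$ at a point $z+2b$. We carry the entry $(a,b)$ from one to the other in three steps of prime length.

\paragraph{Choosing the primes.} Let $x=Ch$, where $C\ge100$ is a large even constant, and let $M=4x$. Let $\Pi$ be the set of primes in $[x,1.1x]$, and fix an odd integer $z\in[3.14x,3.16x]$. Appendix~\ref{app:primes} derives the next claim from the three-primes theorem.

\begin{claim}\label{clm:primes}
In polynomial time, we can choose for each integer $\delta$ with $|\delta|<h$ three primes $p_{\delta,1},p_{\delta,2},p_{\delta,3}\in\Pi$ whose sum is $z+2\delta$, such that each prime equals $p_{\delta,\ell}$ for at most $\log_2x$ pairs $(\delta,\ell)$.
\end{claim}

For each prime, assign distinct binary digit positions from $\{0,\ldots,\lfloor\log_2x\rfloor-1\}$ to the pairs that use it. For an integer $y$, let $\mathrm{bit}_{\delta,\ell}(y)$ be the digit of $(y\bmod p_{\delta,\ell})$ in the position assigned to $(\delta,\ell)$.

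\paragraph{The lists.} The \emph{route} of a cell $(a,b)$, with $\delta=b-a$, consists of the points $i_0=2a$ and $i_\ell=i_{\ell-1}+p_{\delta,\ell}$ for $\ell=1,2,3$. It ends at $i_3=z+2b\le M$. Over all cells, there are at most $h$ points $i_0$, at most $0.1x+2h$ points $i_1$, at most $0.2x+2h$ points $i_2$, and at most $h$ points $i_3$. So at most $x/2$ points lie on routes. The list $\mathcal L_i$ consists of all $y\in\{0,\ldots,4^M\}$ that meet the following conditions.
\begin{itemize}
\item If $i=2a$ with $a\in[h]$, then $(\mathrm{bit}_{b-a,1}(y))_{b\in[h]}\in\mathcal R_a$.
\item If $i=z+2b$ with $b\in[h]$, then $(\mathrm{bit}_{b-a,3}(y))_{a\in[h]}\in\mathcal C_b$.
\item If $i$ is the point $i_\ell$ of a cell $(a,b)$, where $\ell\in\{1,2\}$, then $\mathrm{bit}_{b-a,\ell}(y)=\mathrm{bit}_{b-a,\ell+1}(y)$.
\end{itemize}

\paragraph{From a polynomial to a matrix.} Suppose that $P$ fits the lists and $\deg P<M/4=x$. As $P$ takes integer values at $0,\ldots,M$, it is an integer combination of the binomial polynomials of degree less than $x$. Thus $(x-1)!\,P$ has integer coefficients, and $P(i+p)\equiv P(i)\pmod p$ for every $p\in\Pi$. Along each route, we get $\mathrm{bit}_{\delta,\ell}(P(i_{\ell-1}))=\mathrm{bit}_{\delta,\ell}(P(i_\ell))$. By the third condition, the bit that row $a$ reads for the cell $(a,b)$ equals the bit that column $b$ reads. These bits form the required matrix.

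\paragraph{From a matrix to a polynomial.} Given the matrix, we define for each $p\in\Pi$ a function $g_p:\bbZ/p\bbZ\to\{0,\ldots,x-1\}$. For every cell $(a,b)$ and every $\ell$ with $p_{b-a,\ell}=p$, write the entry $(a,b)$ into the value of $g_p$ at the residue $i_{\ell-1}\equiv i_\ell$, in the digit assigned to $(b-a,\ell)$. All other digits are zero. No digit is written twice: distinct cells with the same $\delta$ have points $i_\ell$ that differ by a nonzero number of absolute value less than $2h<p$.

Some polynomial of degree less than $x/2$ over $\bbZ/p\bbZ$ agrees with $g_p$ at all points on routes. Express it in the binomial basis, which is possible because $x/2<p$, and combine the coefficients for all $p$ by Chinese remaindering. We obtain
\[
P(i)~=~\sum_{\ell<x/2}c_\ell\binom i\ell,\qquad\text{where}\qquad0\le c_\ell<\prod_{p\in\Pi}p\le4^{1.1x},
\]
such that $P(i)\equiv g_p(i)\pmod p$ for all $p\in\Pi$ and all points $i$ on routes. For $0\le i\le M$, we have $0\le P(i)\le4^{1.1x}2^M\le4^M$. So $P$ fits the lists, and its degree is less than $x/2=M/8$. \qed

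\subsection{Detecting the degree: Proof of Lemma~\ref{lem:match}}\label{sec:matchproof}

Let $\lambda=2^{-c}$, where $c$ is a large constant multiple of $100$. The constants hidden in factors $2^{O(M)}$ in the analysis below do not depend on $c$, so we may assume that each such factor is at most $\lambda^{-M/100}$. We use the standard fact that every coefficient of a real polynomial of degree at most $M+1$ is at most $2^{O(M)}$ times its norm $\|\cdot\|_2$ in $L^2[0,1]$. This follows by expanding in shifted Legendre polynomials, the $k$-th of which has coefficients bounded by $8^k$.

\paragraph{The instance.} Set
\[
\nu=\lambda^{8M},\qquad\theta=\nu^2,\qquad\gamma=\nu\lambda^{0.85M},\qquad s=M,\qquad m=M+1.
\]
The targets are $b_i=\lambda(1+i/M)$ for $i=0,\ldots,M$. For each $i$ and each $y\in\mathcal L_i$, choose a positive integer $j(i,y)$ with
\[
\left|q^{j(i,y)}-b_i-\lambda\nu(-1)^i\binom Miy\right|~\le~\nu^2.
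\]
This is possible because consecutive positive powers of $q$ differ by at most $\theta$. Distinct pairs $(i,y)$ receive distinct integers, since the numbers being approximated are at least $\lambda\nu>2\nu^2$ apart. These integers form $J$, and those with first argument $i$ form \emph{cluster} $i$. All of them satisfy $q^j\ge\lambda/2$, so the size bounds of the lemma hold.

\paragraph{One candidate per cluster.} Suppose that $S=\{j(i,y_i):0\le i\le M\}$. By Taylor's theorem, for all $t\ge0$,
\begin{equation}\label{eq:taylor}
|H_S(t)-\nu\,\Xi(t)|~\le~2^{O(M)}\nu^2t(1+t),\qquad\text{where}\quad\Xi(t)=\sum_{i=0}^M(-1)^i\binom Miy_i\frac{\lambda t}{1+tb_i}.
\end{equation}
Let $P(z)=\sum_{\ell=0}^Mc_\ell\binom z\ell$ be the polynomial with $P(i)=y_i$ for all $i$. The coefficients $c_\ell$ are finite differences of the $y_i$, so they are integers with $|c_\ell|\le8^M$. Partial fractions give
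\[
\sum_{i=0}^M(-1)^i\binom Mi\frac{y_i}{Z+i}~=~\frac{M!\,P(-Z)}{Z(Z+1)\cdots(Z+M)}~=~\sum_{\ell=0}^M\frac{(-1)^\ell c_\ell\,M!/\ell!}{(Z+\ell)\cdots(Z+M)}.
\]
Substituting $Z=M(1+1/(\lambda t))$, for which $M/(Z+i)=\lambda t/(1+tb_i)$, we obtain
\begin{equation}\label{eq:xi}
\Xi(t)~=~\sum_{\ell=0}^M(-1)^\ell c_\ell\cdot\frac{M!}{\ell!\,M^{M-\ell}}\cdot\prod_{i=\ell}^M\frac{\lambda t}{1+tb_i}.
\end{equation}
The middle factor always lies in $[e^{-M},1]$. Thus the degree of $P$ determines the order to which $\Xi$ vanishes at zero.

\paragraph{The positive case.} Suppose that $P$ fits the lists and $\deg P<M/8$. Each nonzero term of~\eqref{eq:xi} has between $7M/8$ and $M+1$ factors in its product, so $|\Xi(t)|\le2^{O(M)}\lambda^{7M/8}t(1+t)^M$. By~\eqref{eq:taylor}, the corresponding set $S$ satisfies $|H_S(t)|\le\gamma t(1+t)^M$.

\paragraph{The negative case.} Suppose that no polynomial of degree less than $M/4$ fits the lists. We show that every $S\subseteq J$ satisfies
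\begin{equation}\label{eq:neg}
\int_0^1\min\{H_S(t)^2,1\}\dd t~\ge~\nu^2\lambda^{1.6M}.
\end{equation}
This suffices, since the right-hand side equals $\lambda^{-0.1M}\gamma^2\ge2^{5M+13}\gamma^2$.

\emph{First, let $S$ meet every cluster exactly once.} Then $\ell=\deg P\ge M/4$. By~\eqref{eq:xi}, the function $\Xi(t)\prod_{i=0}^M(1+tb_i)$ is a polynomial of degree at most $M+1$. Its coefficient of $t^{M-\ell+1}$ has absolute value at least $e^{-M}\lambda^{3M/4+1}$. The product is at most $2^{M+1}$ on $[0,1]$, so $\|\Xi\|_2\ge2^{-O(M)}\lambda^{3M/4+1}\ge\lambda^{0.78M}$. By~\eqref{eq:taylor}, we get $\|H_S\|_2\ge\nu\lambda^{0.8M}$, and also $|H_S|\le2^{O(M)}\nu\le1$ on $[0,1]$. This proves~\eqref{eq:neg}.

\emph{Next, let $S$ have $1+e_i$ members in cluster $i$, where some $e_i\ne0$.} Put $\Psi(t)=\sum_ie_i\ln(1+tb_i)$. Since $|J|\le2^{O(M)}$, on $[0,1]$ we have
\[
|H_S-\Psi|~\le~2^{O(M)}\nu~\le~\lambda^{7M}\qquad\text{and}\qquad|\Psi''|~\le~2^{O(M)}~\le~\lambda^{-M}.
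\]
The function $\Psi'(t)\prod_k(1+tb_k)$ is a polynomial of degree at most $M$. For an index $i$ with $e_i\ne0$, its absolute value at $t=-1/b_i$ is
\[
|e_i|\,b_i\prod_{k\ne i}\left|1-\frac{b_k}{b_i}\right|~\ge~\lambda\cdot\frac{i!\,(M-i)!}{(2M)^M}~\ge~\lambda(4e)^{-M}.
\]
As $1/b_i\le1/\lambda$, one of its coefficients has absolute value at least $2^{-O(M)}\lambda^{M+1}$. Hence $|\Psi'|\ge\lambda^{2M}$ at some point of $[0,1]$. By the bound on $\Psi''$, there is a subinterval of length $\lambda^{3M}/2$ on which $\Psi'$ has constant sign and $|\Psi'|\ge\lambda^{2M}/2$. On at least half of this subinterval, $|\Psi|\ge\lambda^{5M}/16$, and so $|H_S|\ge\lambda^{5M}/32$. The integral in~\eqref{eq:neg} is therefore at least $2^{-12}\lambda^{13M}\ge\nu^2$. \qed

\section{Concluding Remarks}

Under ETH, the price of accuracy for a single Mallows segment is $2^{\Theta(\log^2(1/\eps))}$, with or without a budget. Both bounds come from one fact: on the relevant range, an assortment acts through about $\log(1/\eps)$ symmetric functions of its weights. We end with two matters that our results do not settle.

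\paragraph{The price of accuracy for mixtures.} For fixed $K\ge2$, there is a gap between the lower bound $2^{\Omega(\log^2(1/\eps))}$ and the upper bound $2^{\tilde O(1/\eps)}$. The obstacle is the factor $q$ in~\eqref{eq:f}, which depends on whether a competitor precedes or follows the chosen alternative. Identity~\eqref{eq:compose} tracks this dependence along one order, but not along several at once. We also do not know whether the exponent of $n$ must grow with $K$.

\paragraph{Fixed concentration.} Both of our reductions let $\theta$ tend to zero as the instance grows. They leave open the complexity of exact optimization when $\theta$ is a fixed positive constant.

\phantomsection
\appendix
\section{Additional Proofs}

\subsection{Proof of Lemma~\ref{lem:trim}}\label{app:trim}

Place the members of $E$, in order, at the leaves of a binary tree of height at most $H=\lceil\log_2N\rceil$. The family at leaf $j$ is $\{\{j\}\}$ if $j\in E_0$, and $\{\emptyset,\{j\}\}$ otherwise. At an internal node, form all unions of one set from each child's family. Label each union $B$ by the vector of numbers $\lfloor(H/\eta)\ln\Sigma_c(B)\rfloor$, with a special symbol for zero entries, and keep one cheapest set for each label. There are $(2\Gamma\log_2N/\eta)^{O(D)}$ labels, which gives the running time.

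Consider any $B$ with $E_0\subseteq B\subseteq E$. We claim that a node of height $k$ stores a set that is $\sim_{k\eta/H}$-related to the part of $B$ below this node, and that costs no more than this part. This is clear at the leaves. At an internal node, composability shows that the union of the two sets provided by its children is $\sim_{(k-1)\eta/H}$-related to the relevant part of $B$. The stored set with the same label costs no more than this union, and is $\sim_{\eta/H}$-related to it because all degrees are at least $1$. The claim follows by induction, and the family at the root is the one we need. \qed

\subsection{Proof of Claim~\ref{clm:matrix}}\label{app:matrix}

By the sparsification lemma of \citet{ipz2001} and the usual copying of variables, ETH rules out a $2^{o(v)}$-time algorithm for 3-SAT formulas with $v$ variables, each occurring in $O(1)$ clauses. Given such a formula, split its variables into at most $\lceil\sqrt v\rceil$ groups, each of size at most $\lceil\sqrt v\rceil$. Every clause shares a group with $O(\sqrt v)$ other clauses. So a greedy coloring with $h=\Theta(\sqrt v)$ colors ensures that clauses of the same color touch disjoint sets of groups. Add empty groups, if needed, so that there are $h$ groups.

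An assignment to group $a$ defines a vector in $\{0,1\}^h$, whose $b$-th entry is $1$ exactly when it satisfies a clause of color $b$. At most one clause of this color touches the group. Let $\mathcal R_a$ be the set of these vectors. Let $\mathcal C_b$ consist of the vectors that have, for every clause of color $b$, a $1$ in some group touched by that clause. The required matrix exists if and only if the formula is satisfiable, and the construction takes $2^{O(h)}$ time. \qed

\subsection{Proof of Claim~\ref{clm:primes}}\label{app:primes}

We use two results about primes.
\begin{itemize}
\item There is an absolute constant $c_0>0$ such that, for all large $x$, every odd $k\in[3.1x,3.2x]$ is the sum of at least $c_0x^2/\ln^3x$ ordered triples from $\Pi$. This is Vinogradov's three-primes theorem with the summands restricted to an interval. It follows, for instance, from \citet[Cor.~1.7]{greentao2010}, applied to the forms $n_1$, $n_2$ and $k-n_1-n_2$. The region in which all three lie in $[x,1.1x]$ is convex and has area at least $x^2/200$, and the singular series is bounded away from zero for odd $k$.
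\item By the Brun--Titchmarsh inequality, an interval of length $y\ge2$ contains $O(y/\ln y)$ primes \citep{mv1973}.
\end{itemize}
Each number $z+2\delta$ is odd and lies in $[3.1x,3.2x]$. Independently for each $\delta$, choose one of its triples uniformly at random. Fix $p\in\Pi$. Let $X_{p,\delta}\in\{0,1,2,3\}$ be the number of times that $p$ occurs in the triple of $\delta$, and let $X_p=\sum_\delta X_{p,\delta}$.

For large $h$, we have $\ln h\ge\frac12\ln x$. So the number of pairs $(p',p'')\in\Pi^2$ with $|p+p'+p''-z|\le2h$ is $O(x/\ln x)\cdot O(h/\ln x)$. Dividing by $c_0x^2/\ln^3x$, and accounting for the three possible places of $p$, we obtain
\[
\sum_\delta\Pr[X_{p,\delta}>0]~\le~C_1\cdot\frac hx\ln x~=~\frac{C_1}C\ln x
\]
for an absolute constant $C_1$. If $C\ge63C_1$, independence gives
\[
\mathbb E\big[4^{X_p}\big]~\le~\prod_\delta\big(1+63\Pr[X_{p,\delta}>0]\big)~\le~x.
\]
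Hence $\mathbb E[\sum_{p\in\Pi}4^{X_p}]\le x^2$. The method of conditional expectations finds, in polynomial time, a choice of triples with $\sum_p4^{X_p}\le x^2$. For this choice, $X_p\le\log_2x$ for every $p$. \qed

\end{document}
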